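\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\prob}{\mathcal P}
\newcommand{\pot}{\mathcal T}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\title[Isometric rigidity of Wasserstein manifolds]{Isometric rigidity of Wasserstein spaces over Riemannian and Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $p$-Wasserstein space over any complete connected Riemannian manifold is isometrically rigid for every finite $p\geq1$ other than $2$. The $\infty$-Wasserstein space is rigid unless the manifold is the real line. The same holds over reversible Finsler manifolds, and over non-Riemannian ones the quadratic space is rigid as well. In all cases the Wasserstein space determines both the manifold and the exponent.
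\end{abstract}

\maketitle

\section{Introduction}

Every isometry of a complete separable metric space $X$ acts on probability measures, and so induces an isometry of the $p$-Wasserstein space $\W_p(X)$. If there are no other isometries, $\W_p(X)$ is called \emph{isometrically rigid}. Three examples show that both $X$ and $p$ matter.
\begin{itemize}
\item[-] Over a \emph{Euclidean space}, Kloeckner \cite{K} found additional isometries for $p=2$. Geh\'er, Titkos and Virosztek \cite{GTV1,GTV2} proved rigidity for all other $p\in[1,\infty)$.
\item[-] Over the \emph{unit interval}, the only exceptional value in $[1,\infty)$ is $p=1$ \cite{GTV1}.
\item[-] Over the standard \emph{tori and spheres}, there is no exceptional value in $[1,\infty)$ \cite{GTV3}.
\end{itemize}

For Riemannian manifolds the quadratic case is now understood. Rigidity was proved in negative curvature by Bertrand and Kloeckner \cite{BK}, and for closed manifolds of positive curvature by Santos-Rodr\'iguez \cite{SR}. Che, Galaz-Garc\'ia, Kerin and Santos-Rodr\'iguez \cite{CGKS} showed that a Euclidean factor destroys it. Finally, Lenze \cite{L} proved that this is the only obstruction, and that $\W_2(M)$ determines $M$.

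For $p\neq2$, the results on manifolds that we know of concern special geometries. Besides the examples above, they include compact rank one symmetric spaces for $1<p<\infty$ \cite{SR}, and $\R^n$ with a strictly convex $C^2$ norm for $1\leq p<\infty$ \cite{BSTV1}. Rigidity also holds over a generic compact metric space \cite{BSTV2}, but this gives no information about any given manifold. We know of no earlier result for $p=\infty$.

The aim of this paper is to settle the problem for all complete connected manifolds and all $1\leq p\leq\infty$. We work with reversible Finsler metrics, which include the Riemannian ones, and assume nothing about curvature, compactness or symmetry. The main results are \textbf{Theorem \ref{thm:dirac}}, \textbf{Theorem \ref{thm:finite}} and \textbf{Theorem \ref{thm:infty}}. Together they say the following.
\begin{quote}
\emph{If $\Phi\colon\W_p(M)\to\W_q(N)$ is an isometry, then $p=q$, and $\Phi$ acts on Dirac masses as an isometry $\psi\colon M\to N$. Moreover, $\Phi$ is the push-forward by $\psi$, except possibly when $p=2$ and $M$ is Riemannian, or $p=\infty$ and $M$ is the real line.}
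\end{quote}
We also find all isometries of $\W_\infty(\R)$. Adding Lenze's theorem, which we do not reprove, gives the complete list of non-rigid cases in \textbf{Corollary \ref{cor:all}}.

Three ideas come from earlier work. Counting atoms by the dimension of the space of geodesics through a measure is due to Lenze \cite{L}, for $p=2$ on Riemannian manifolds. Detecting atoms by second differences of the Wasserstein potential, and recovering a measure from its distances to two-point measures, are methods of \cite{GTV2,GTV3}. The new ingredients include $\ell^p$-crosses centred at an arbitrary measure, a one-sided estimate that makes the cut locus harmless for $p=1$, a blow-up argument for two-point measures, and the treatment of $p=\infty$.

\section{Wasserstein spaces and potentials over manifolds}

This section fixes the notation and lists the standard facts that we use.

By a \emph{manifold} we mean a complete connected reversible Finsler manifold without boundary, of positive dimension. Thus each tangent space carries a norm $\|\cdot\|$, the norm is $C^\infty$ on $TM$ off the zero section, and the fibrewise Hessian of $\|\cdot\|^2$ is positive definite at nonzero vectors. The manifold is Riemannian if all these norms are Euclidean. We write $\varrho$ for the distance, and $B(x,r)$ and $\overline B(x,r)$ for open and closed balls.

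An \emph{isometry} is a distance preserving bijection. A \emph{geodesic} in a metric space is a curve along which the distance between the points at times $s$ and $t$ is a constant multiple of $|s-t|$. Geodesics of $M$ in this sense are called \emph{shortest paths}. For the following facts see \cite[Chapters 5, 6 and 8]{BCS}.
\begin{itemize}
\item[(G1)] Closed balls are compact, and any two points are joined by a shortest path. Shortest paths have the form $s\mapsto\exp_x(sv)$, and every curve of this form is locally a shortest path. Consequently, if $x\neq a,b$ and $\varrho(a,x)+\varrho(x,b)=\varrho(a,b)$, then any shortest paths from $x$ to $a$ and from $x$ to $b$ start in opposite directions. In particular, if $m$ is a midpoint of $a,b$ and also of $a,b'$, then $b=b'$.
\item[(G2)] For every compact $K\subseteq M$ there is an $R>0$ with the following property. For $z\in K$, the map $\exp_z$ is a homeomorphism of $\{\|v\|<R\}$ onto $B(z,R)$, it is a diffeomorphism off the origin, and $\varrho(z,\exp_zv)=\|v\|$ there. So $\varrho(z,\cdot)$ is smooth on $B(z,R)\setminus\{z\}$, and shortest paths from $z$ to points of this ball are unique.
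\item[(G3)] For $v,v'\in T_xM$ we have $\varrho(\exp_x(sv),\exp_x(sv'))/s\to\|v-v'\|$ as $s\to0+$.
\end{itemize}

Let $\prob(C)$ be the set of Borel probability measures concentrated on $C\subseteq M$. We write $S(\mu)$ for the support of $\mu$, and $|S(\mu)|\in\{1,2,\dots,\infty\}$ for its size. For $1\leq p\leq\infty$, the space $\W_p(M)$ consists of those $\mu\in\prob(M)$ for which $\varrho(x,\cdot)\in L^p(\mu)$ for every $x$. Its metric is
\[
d_p(\mu,\nu)=\min_{\pi}\|\varrho\|_{L^p(\pi)},
\]
where $\pi$ runs over the couplings of $\mu$ and $\nu$. Push-forward by a map $\psi$ is denoted by $\psi_\#$. Rigidity of $\W_p(M)$ means that all of its isometries are of the form $\psi_\#$ with $\psi$ an isometry of $M$. We need four facts about these spaces.
\begin{itemize}
\item[(W1)] Finitely supported measures are dense in $\W_p(M)$, and $\W_p(M)$ is separable if $p<\infty$ \cite[Theorem 6.18]{V}. For $p=\infty$, density follows by cutting the compact support into small pieces.
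\item[(W2)] On the real line, $d_p(\mu,\nu)=\|F_\mu^{-1}-F_\nu^{-1}\|_{L^p(0,1)}$, where $F_\mu$ is the distribution function and $F_\mu^{-1}$ is the left-continuous quantile function. See \cite[Chapter 2]{Sa}; the case $p=\infty$ follows by letting $p\to\infty$. Hence $d_p(\tau_\#\eta,\tau'_\#\eta)=\|\tau-\tau'\|_{L^p(\eta)}$ for increasing Lipschitz maps $\tau,\tau'$.
\item[(W3)] Let $1<p<\infty$. For every geodesic $(\alpha_s)_{s\in[s_0,s_1]}$ in $\W_p(M)$ there is a random shortest path $(\gamma_s)_{s\in[s_0,s_1]}$ in $M$ such that $\gamma_s$ has law $\alpha_s$ and $(\gamma_{s_0},\gamma_{s_1})$ is an optimal coupling \cite[Corollary 7.22]{V}.
\item[(W4)] By Strassen's theorem \cite[Theorem 11]{St}, $d_\infty(\mu,\nu)\leq s$ if and only if $\mu(K)\leq\nu(\{\varrho(\cdot,K)\leq s\})$ for all compact $K$. So if $d_\infty(\mu,\nu)>s$, there are Borel sets $P\subseteq S(\mu)$ and $P'\subseteq S(\nu)$ with $\mu(P)+\nu(P')>1$ and $\varrho>s$ on $P\times P'$.
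\end{itemize}

When we introduce a measure as $\mu=\sum_{l=1}^kw_l\delta_{x_l}$, the weights are positive and the points are distinct.

\begin{lemma}\label{lem:product}
Let $\mu=\sum_lw_l\delta_{x_l}$, and let $0<4r<\varrho(x_l,x_m)$ for all $l\neq m$. If $\nu=\sum_lw_l\nu_l$ and $\nu'=\sum_lw_l\nu_l'$ with $\nu_l,\nu_l'\in\prob(\overline B(x_l,r))$, then
\[
d_p^p(\nu,\nu')=\sum_lw_l\,d_p^p(\nu_l,\nu'_l)\quad(p<\infty),\qquad d_\infty(\nu,\nu')=\max_ld_\infty(\nu_l,\nu_l').
\]
Every $\nu$ with $d_\infty(\mu,\nu)\leq r$ is of this form.
\end{lemma}

\begin{proof}
Points of the same ball are at most $2r$ apart, and points of different balls are more than $2r$ apart. Under any coupling of $\nu$ and $\nu'$, the mass leaving a ball equals the mass entering it. Recoupling this mass inside each ball does not increase the cost. So only couplings $\sum_lw_l\pi_l$, with $\pi_l$ a coupling of $\nu_l$ and $\nu_l'$, need to be considered. For the last assertion, split an optimal coupling of $\mu$ and $\nu$ according to its first coordinate.
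\end{proof}

Following \cite{GTV3}, for $p<\infty$ we call
\[
\pot_\mu^p(x)=d_p^p(\mu,\delta_x)=\int_M\varrho(x,y)^p\,\dd\mu(y)
\]
the \emph{Wasserstein potential} of $\mu$. An isometry that fixes all Dirac masses preserves potentials.

There are two difficulties in using this on a general manifold. First, on tori and spheres the Dirac masses are recognised by being at maximal distance from some other measure. This argument is not available in general, so we need a local characterisation. Second, the potential need not determine the measure. For example, on the unit circle all measures $\frac12(\delta_x+\delta_{-x})$ have the constant potential $\pi/2$ when $p=1$. On $\R^n$ with even $p$ the potential records only finitely many moments, and $d_\infty(\mu,\delta_x)$ does not see the weights of $\mu$ at all. The next section deals with the first difficulty, and the last two sections with the second.

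\section{Recovering the exponent and the Dirac masses}

We start by showing that distinct points of the support can be moved independently. The following lemma is used for every value of $p$.

\begin{lemma}\label{lem:cross}
Let $1\leq p\leq\infty$, $\mu\in\W_p(M)$, and let $k\leq|S(\mu)|$ be a positive integer. There are $\eps>0$ and curves $\alpha^1,\dots,\alpha^k\colon[-\eps,\eps]\to\W_p(M)$ with $\alpha^i_0=\mu$ such that
\[
d_p(\alpha^i_s,\alpha^i_t)=|s-t|,\qquad d_p(\alpha^i_s,\alpha^j_t)=\|(s,t)\|_{\ell^p}\quad(i\neq j).
\]
\end{lemma}

\begin{proof}
Take distinct points $a_1,\dots,a_k\in S(\mu)$. Choose $R\in(0,1)$ such that (G2) holds for $K=\bigcup_i\overline B(a_i,1)$ and $\varrho(a_i,a_j)\geq3R$ for $i\neq j$. Pick $z_i$ with $\varrho(z_i,a_i)=R/2$. Then $\varrho(z_i,z_j)\geq2R$, so the balls $B_i=B(z_i,R)$ are disjoint. Put
\[
f_i=\min\{\varrho(z_i,\cdot),R\},\qquad\phi(r)=\max\{0,\min\{r,R-r\}\}\quad(r\in\R).
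\]
The function $\phi\circ f_i$ vanishes off $B_i$ and is positive near $a_i$. Hence $c_i=\|\phi\circ f_i\|_{L^p(\mu)}>0$.

For $|s|<1$ the map $r\mapsto r+s\phi(r)$ is increasing and fixes $0$ and $R$. Let $T^i_s$ be the identity off $B_i$, and set
\[
T^i_s\big(\exp_{z_i}(ru)\big)=\exp_{z_i}\big((r+s\phi(r))u\big)\qquad(\|u\|=1,\ 0\leq r<R).
\]
Write $\mu^i_s=(T^i_s)_\#\mu$. The couplings $(T^i_s,T^j_t)_\#\mu$ give
\begin{equation}\label{eq:upper}
d_p(\mu^i_s,\mu^i_t)\leq c_i|s-t|,\qquad d_p(\mu^i_s,\mu^j_t)\leq\|(c_is,c_jt)\|_{\ell^p}\quad(i\neq j).
\end{equation}

We claim that both are equalities. Push-forward by a $1$-Lipschitz function $M\to\R$ does not increase $d_p$. Since $f_i$ is $1$-Lipschitz and $f_i\circ T^i_s=(\mathrm{id}+s\phi)\circ f_i$, the first equality follows from (W2).

For the second, let $g=f_i-f_j$. Off $B_j$ it equals $f_i-R$, and off $B_i$ it equals $R-f_j$. For $y\in B_i$ and $y'\in B_j$ we have
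\[
0\leq g(y')-g(y)=2R-f_i(y)-f_j(y')\leq\varrho(y,y').
\]
So $g$ is $1$-Lipschitz. Using $\phi(R-r)=\phi(r)$, we get $g\circ T^i_s=\tau\circ g$ and $g\circ T^j_t=\tau'\circ g$ with the increasing maps
\[
\tau(r)=r+s\phi(-r),\qquad\tau'(r)=r-t\phi(r).
\]
As $|\tau-\tau'|\circ g=|s|\,\phi\circ f_i+|t|\,\phi\circ f_j$, the second equality in \eqref{eq:upper} also follows from (W2). Now take $\alpha^i_s=\mu^i_{s/c_i}$.
\end{proof}

The next three lemmas bound from above the number of independent motions, for $p=1$, for $1<p<\infty$ and for $p=\infty$ respectively.

\begin{lemma}\label{lem:one}
A measure $\mu\in\W_1(M)$ is not a Dirac mass if and only if there are $\nu_1,\nu_2,\nu_3\in\W_1(M)\setminus\{\mu\}$ such that
\[
d_1(\nu_i,\nu_j)=d_1(\nu_i,\mu)+d_1(\mu,\nu_j)\qquad(i\neq j).
\]
\end{lemma}

\begin{proof}
If $\mu$ is not a Dirac mass, take $\alpha^1_\eps$, $\alpha^1_{-\eps}$ and $\alpha^2_\eps$ from Lemma \ref{lem:cross}.

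Suppose that $\mu=\delta_x$ and that such measures exist. The product coupling gives
\[
\int\varrho(y,y')\,\dd(\nu_i\otimes\nu_j)\geq d_1(\nu_i,\nu_j)=\int\big(\varrho(y,x)+\varrho(x,y')\big)\,\dd(\nu_i\otimes\nu_j).
\]
Thus $\varrho(y,y')=\varrho(y,x)+\varrho(x,y')$ on $S(\nu_i)\times S(\nu_j)$. Choose $y_i\in S(\nu_i)\setminus\{x\}$, and let $u_i$ be the unit initial vector of a shortest path from $x$ to $y_i$. By (G1), $u_i=-u_j$ whenever $i\neq j$. This is impossible for three unit vectors.
\end{proof}

For $1<p<\infty$ and $\mu=\sum_lw_l\delta_{x_l}$, equip $E_\mu=\bigoplus_lT_{x_l}M$ with the norm $\|v\|=(\sum_lw_l\|v_l\|^p)^{1/p}$. For $v\in E_\mu$ put
\[
\mu^v_s=\sum_lw_l\delta_{\exp_{x_l}(sv_l)}.
\]
For $p=2$ and Riemannian $M$, the next lemma is in \cite[Section 3]{L}.

\begin{lemma}\label{lem:mid}
Let $1<p<\infty$ and let $\mu$ be finitely supported.
\begin{itemize}
\item[(a)] Each curve $s\mapsto\mu^v_s$ is a geodesic near $s=0$, and $d_p(\mu^v_s,\mu^{v'}_s)/s\to\|v-v'\|$ as $s\to0+$.
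\item[(b)] Every geodesic $\alpha\colon[-\eps,\eps]\to\W_p(M)$ with $\alpha_0=\mu$ has the form $\alpha_s=\mu^v_s$ for some $v\in E_\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{lem:product}, (G1) and (G3).

For (b), (W3) gives a random point $X$ with law $\mu$ and a random vector $V\in T_XM$ such that $\exp_X(sV)$ has law $\alpha_s$ and $d_p(\alpha_{-\eps},\alpha_\eps)=2\eps\|V\|_{L^p}$. Let $V'$ be a copy of $V$ that is conditionally independent of $V$ given $X$. Then
\[
2\eps\|V\|_{L^p}\leq\big\|\varrho\big(\exp_X(-\eps V'),\exp_X(\eps V)\big)\big\|_{L^p}\leq\eps\big\|\,\|V'\|+\|V\|\,\big\|_{L^p}\leq2\eps\|V\|_{L^p}.
\]
Since $L^p$ is strictly convex, equality in the last step gives $\|V'\|=\|V\|$ almost surely. Equality in the middle step and (G1) then give $V'=V$ almost surely. By conditional independence, $V$ is almost surely constant on each event $\{X=x_l\}$.
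\end{proof}

\begin{lemma}\label{lem:inf}
Let $\mu\in\W_\infty(M)$ and $k\geq2$. Then $|S(\mu)|\geq k$ if and only if, for all small $r>0$, there are measures $\nu_1^\pm,\dots,\nu_k^\pm$ such that, for all choices of signs,
\begin{equation}\label{eq:cross}
d_\infty(\mu,\nu_i^\pm)\leq r,\qquad d_\infty(\nu_i^+,\nu_i^-)=2r,\qquad d_\infty(\nu_i^\pm,\nu_j^\pm)\leq r\quad(i\neq j).
\end{equation}
\end{lemma}

\begin{proof}
If $|S(\mu)|\geq k$, take $\nu_i^\pm=\alpha^i_{\pm r}$ from Lemma \ref{lem:cross}.

Suppose that $\mu=\sum_lw_l\delta_{x_l}$ has fewer than $k$ atoms. Let $r$ be so small that Lemma \ref{lem:product} applies and that, by (G2), points of each ball $\overline B(x_l,r)$ are joined by unique shortest paths. Assume that \eqref{eq:cross} holds. By Lemma \ref{lem:product}, each distance $d_\infty(\nu_i^+,\nu_i^-)$ is attained in one of the balls, and two indices $i$ must use the same ball $\overline B(x,r)$. We obtain $\eta^\pm,\zeta^\pm\in\prob(\overline B(x,r))$ with
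\[
d_\infty(\eta^+,\eta^-)=d_\infty(\zeta^+,\zeta^-)=2r,\qquad d_\infty(\eta^\pm,\zeta^\pm)\leq r\quad\text{for all signs}.
\]

Let $0<\eps<2r$. By (W4) there are sets $P^\pm,Q^\pm\subseteq\overline B(x,r)$, necessarily nonempty, such that
\[
\eta^+(P^+)+\eta^-(P^-)>1,\qquad\zeta^+(Q^+)+\zeta^-(Q^-)>1,
\]
and $\varrho>2r-\eps$ on $P^+\times P^-$ and on $Q^+\times Q^-$.

Call two sets \emph{close} if they contain points at distance at most $r$. If the masses of a set $P^\pm$ and a set $Q^\pm$ add up to more than $1$, then every coupling of the corresponding measures charges their product, so these sets are close. The four masses add up to more than $2$. Hence one of the pairs $(P^+,Q^+)$, $(P^-,Q^-)$ is close, and so is one of the pairs $(P^+,Q^-)$, $(P^-,Q^+)$. In each of the four cases, either some $P^\pm$ is close to both $Q^+$ and $Q^-$, or some $Q^\pm$ is close to both $P^+$ and $P^-$. Thus there are points $a,a',a^*,b,b^*\in\overline B(x,r)$ with
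\[
\varrho(a,b),\ \varrho(a',b^*)\leq r,\qquad\varrho(a,a^*),\ \varrho(a',a^*),\ \varrho(b,b^*)\geq2r-\eps.
\]

By compactness such points also exist for $\eps=0$. Then $x$ is a midpoint of $a^*,a$ and of $a^*,a'$, so $a=a'$ by (G1). It follows that $a$ and $x$ are both midpoints of $b,b^*$. Since $\varrho(a,x)=r$, this contradicts the uniqueness of shortest paths.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:dirac}
Let $M,N$ be manifolds, let $1\leq p,q\leq\infty$, and let $\Phi\colon\W_p(M)\to\W_q(N)$ be an isometry. Then $p=q$, and there is an isometry $\psi\colon M\to N$ with $\Phi(\delta_x)=\delta_{\psi(x)}$ for all $x\in M$. If $p>1$, then also $|S(\Phi(\mu))|=|S(\mu)|$ for all $\mu$.
\end{theorem}

\begin{proof}
We first show that $p=q$. For $a\neq b$, the measures $t\delta_a+(1-t)\delta_b$ with $0\leq t\leq1$ are at mutual $d_\infty$-distance $\varrho(a,b)$. So $\W_\infty$ is not separable, and $p=\infty$ if and only if $q=\infty$. By symmetry we may now assume that $p<\infty$ and $1<q<\infty$.

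The Dirac masses form a proper closed subset of $\W_p(M)$. By (W1) there is a non-Dirac measure $\mu$ whose image $\nu=\Phi(\mu)=\sum_lw_l\delta_{y_l}$ is finitely supported. Take $\alpha^1,\alpha^2$ from Lemma \ref{lem:cross}. By Lemma \ref{lem:mid}(b), $\Phi(\alpha^1_s)=\nu^v_s$ and $\Phi(\alpha^2_s)=\nu^{v'}_s$ for some $v,v'\in E_\nu$. Applying Lemma \ref{lem:mid}(a) to $v$ and $tv'$ gives
\begin{equation}\label{eq:pq}
(1+|t|^p)^{q/p}=\sum_{l:\,v_l\neq0}w_l\|v_l-tv'_l\|^q+c|t|^q\qquad(t\in\R)
\end{equation}
with a constant $c\geq0$.

The sum in \eqref{eq:pq} is smooth near $t=0$, and it is even because the other two terms are. The Hessian of $\|\cdot\|^q$ is positive definite off the origin. So the sum is either identically $1$, or equal to $1+bt^2+o(t^2)$ with $b>0$. Comparing the orders of the two sides of \eqref{eq:pq} as $t\to0$, we get $p\in\{2,q\}$. In particular $p>1$, so by symmetry $q\in\{2,p\}$. Hence $p=q$.

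It remains to show that $\Phi$ and $\Phi^{-1}$ preserve Dirac masses, and the size of the support if $p>1$. The map $\psi$ is then an isometry, because $d_p(\delta_x,\delta_y)=\varrho(x,y)$. For $p=1$ and $p=\infty$ the assertion follows from Lemmas \ref{lem:one} and \ref{lem:inf}.

Let $1<p<\infty$. Consider the geodesics $\alpha$ in $\W_p(M)$ that are defined near $0$ and satisfy $\alpha_0=\mu$, with the pseudometric $\limsup_{s\to0+}d_p(\alpha_s,\beta_s)/s$. Let $L(\mu)$ be the associated metric space. Clearly $L(\mu)$ and $L(\Phi(\mu))$ are isometric.

If $S(\mu)$ is finite, then by Lemma \ref{lem:mid}, $L(\mu)$ is isometric to $E_\mu$, a normed space of dimension $|S(\mu)|\dim M$. If $S(\mu)$ is infinite, then by Lemma \ref{lem:cross} the unit ball about the constant geodesic contains arbitrarily many points at mutual distance $2^{1/p}$. In that case $L(\mu)$ is not isometric to a finite-dimensional normed space. Therefore
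\[
|S(\mu)|\dim M=|S(\Phi(\mu))|\dim N
\]
for all $\mu$. Taking a Dirac mass gives $\dim M\geq\dim N$. By symmetry the dimensions are equal, and the assertion follows.
\end{proof}

Replacing $\Phi$ by $(\psi^{-1})_\#\circ\Phi$, we are left with isometries of $\W_p(M)$ that fix every Dirac mass.

\section{Isometric rigidity for finite $p$}

For $p>1$ we shall shrink a two-point measure into a tangent space. There the potential does identify it.

\begin{lemma}\label{lem:two}
Let $1<p<\infty$ and $x\in M$, and assume that the function $c=\|\cdot\|^p$ on $T_xM$ is not a quadratic form. Let $\xi=t\delta_{v_1}+(1-t)\delta_{v_2}$ with distinct $v_1,v_2\in T_xM$, $0<t<1$ and $t\neq\frac12$. If $\xi'$ is a probability measure on $T_xM$ with $|S(\xi')|\leq2$ and $c*\xi'=c*\xi$, then $\xi'=\xi$.
\end{lemma}

\begin{proof}
The function $c$ is $C^\infty$ off the origin. If it is not $C^\infty$ near the origin, then $c*(\xi-\xi')$ fails to be $C^\infty$ near every atom of $\xi-\xi'$. Hence $\xi=\xi'$.

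Suppose now that $c$ is $C^\infty$ everywhere. Since $c(su)=|s|^pc(u)$, the exponent $p$ is an even integer, and differentiating $p$ times at $s=0$ shows that $c$ is a homogeneous polynomial. By assumption $p\geq4$.

Let $\bar v$ and $\bar v'$ be the means of $\xi$ and $\xi'$. Comparing the terms of degree $p-1$ in $c*\xi=c*\xi'$ gives $Dc(u)[\bar v-\bar v']=0$ for all $u$. For $u=\bar v-\bar v'$ this reads $p\,c(\bar v-\bar v')=0$, so $\bar v=\bar v'$.

The function $c*\xi$ is strictly convex and has a unique minimum point $m$. For every $u$, the triangle inequality gives a point of the segment $[v_1,v_2]$ that is no farther than $u$ from either endpoint. So $m$ lies on this segment. Minimising along the segment, we find
\[
m=\theta v_1+(1-\theta)v_2,\qquad\Big(\frac{\theta}{1-\theta}\Big)^{p-1}=\frac t{1-t}.
\]
Since $p\neq2$ and $t\neq\frac12$, we have $\theta\neq t$, that is, $m\neq\bar v$. For the same reasons as for $\xi$, both $m$ and $\bar v$ lie in the convex hull of $S(\xi')$. Thus $\xi$ and $\xi'$ are both supported on the line through $m$ and $\bar v$.

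Identify this line isometrically with $\R$. Then $\int(s-y)^p\,\dd(\xi-\xi')(y)=0$ for all $s\in\R$, so the moments of $\xi-\xi'$ of orders $0,1,2,3$ vanish. This signed measure has at most four atoms, so it is zero by the Vandermonde determinant.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $M$ be a manifold and $1\leq p<\infty$. If $p=2$, assume that $M$ is not Riemannian. Then $\W_p(M)$ is isometrically rigid.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:dirac} it suffices to consider an isometry $\Phi$ that fixes all Dirac masses, and to show that it fixes a dense set of measures. Note that $\pot^p_{\Phi(\mu)}=\pot^p_\mu$ for all $\mu$.

\medskip
\emph{Case (a) -- The exponent is $p=1$.}
Let $\mu=\sum_{l=1}^kw_l\delta_{x_l}$ be such that $\varrho$ is differentiable at $(x_l,x_m)$ whenever $l\neq m$. By Rademacher's and Fubini's theorems this holds for almost every $(x_1,\dots,x_k)\in M^k$, so these measures are dense.

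Fix $x=x_l$ and a unit vector $u\in T_xM$. For small $s>0$ put
\[
\Delta_s(y)=\frac{\varrho(\exp_x(su),y)-2\varrho(x,y)+\varrho(\exp_x(-su),y)}{2s}.
\]
Then $|\Delta_s|\leq1$ and $\Delta_s(x)=1$. Moreover, $\Delta_s(x_m)\to0$ as $s\to0+$ for $m\neq l$.

For an arbitrary $y\neq x$, choose $z\neq x$ on a shortest path from $x$ to $y$, so close to $x$ that $\varrho(\cdot,z)$ is smooth near $x$. We have $\varrho(\cdot,y)\leq\varrho(\cdot,z)+\varrho(z,y)$, with equality at $x$. Therefore
\[
\limsup_{s\to0+}\Delta_s(y)\leq\lim_{s\to0+}\Delta_s(z)=0.
\]
The integral of $\Delta_s$ against a measure depends only on its potential. By Fatou's lemma,
\[
w_l=\lim_{s\to0+}\int\Delta_s\,\dd\mu=\lim_{s\to0+}\int\Delta_s\,\dd\Phi(\mu)\leq\Phi(\mu)(\{x_l\}).
\]
The weights $w_l$ add up to $1$, so $\Phi(\mu)=\mu$.

\medskip
\emph{Case (b) -- The exponent satisfies $1<p<\infty$.}
We first show that two-point measures are fixed. By assumption there is a point $x$ such that $c=\|\cdot\|^p$ is not a quadratic form on $T_xM$. Let $\mu=t\delta_{a_1}+(1-t)\delta_{a_2}$ with $t\neq\frac12$. Choose shortest paths $s\mapsto\exp_x(sv_i)$, $0\leq s\leq1$, from $x$ to $a_i$, and set
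\[
\xi=t\delta_{v_1}+(1-t)\delta_{v_2},\qquad\mu_s=\big(\exp_x(s\,\cdot)\big)_\#\xi.
\]
Then $d_p(\mu_s,\mu_{s'})\leq|s-s'|\,d_p(\delta_x,\mu)$, so $(\mu_s)$ is a geodesic from $\delta_x$ to $\mu$.

Its image is a geodesic starting at $\delta_x$. By (W3), $\Phi(\mu_s)=(\exp_x(s\,\cdot))_\#\xi'$, where $\xi'$ is a probability measure concentrated on the initial vectors of shortest paths $[0,1]\to M$ from $x$. By (G1), the map $v\mapsto\exp_x(v/2)$ is injective on these vectors. Since $|S(\Phi(\mu_{1/2}))|\leq2$ by Theorem \ref{thm:dirac}, we get $|S(\xi')|\leq2$. Now (G3) gives, for every $u\in T_xM$,
\[
(c*\xi)(u)=\lim_{s\to0+}\frac{\pot^p_{\mu_s}(\exp_x(su))}{s^p}=\lim_{s\to0+}\frac{\pot^p_{\Phi(\mu_s)}(\exp_x(su))}{s^p}=(c*\xi')(u).
\]
By Lemma \ref{lem:two}, $\xi'=\xi$, and so $\Phi(\mu)=\mu$. By continuity, $\Phi$ fixes every measure supported on at most two points.

Next, let $\mu$ be any finitely supported measure. By Theorem \ref{thm:dirac}, $\nu=\Phi(\mu)$ is finitely supported too. For $a,b\in M$ put $g=\varrho(\cdot,a)^p-\varrho(\cdot,b)^p$. An optimal coupling of $\mu$ with $t\delta_a+(1-t)\delta_b$ sends to $a$ the mass $t$ on which $g$ is smallest. Hence
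\[
d_p^p\big(\mu,t\delta_a+(1-t)\delta_b\big)=\pot^p_\mu(b)+\int_0^tF^{-1}_{g_\#\mu}(s)\,\dd s\qquad(0\leq t\leq1).
\]
The left-hand side and the potential do not change when $\mu$ is replaced by $\nu$. Consequently
\begin{equation}\label{eq:g}
g_\#\mu=g_\#\nu\qquad\text{for all }a,b\in M.
\end{equation}

Fix $b\in S(\mu)$ and let $Y=(S(\mu)\cup S(\nu))\setminus\{b\}$. We look for a point $a$ such that $g(y)\neq g(b)$ for all $y\in Y$. With $G_y=\varrho(\cdot,y)^p-\varrho(\cdot,b)^p$ we have
\[
g(y)-g(b)=G_y(a)-G_y(b).
\]
Let $U$ be the open set of points that are strictly closer to $b$ than to every point of $Y$. It contains $b$. If we move $a\in U$ a small distance $s$ along a shortest path towards $y$, then the change in $G_y$ is at most
\[
-ps\big(\varrho(a,y)^{p-1}-\varrho(a,b)^{p-1}\big)+o(s)<0.
\]
So each of the finitely many closed sets $\{G_y=G_y(b)\}$ is nowhere dense in $U$, and we can choose $a\in U$ outside all of them. For this $a$, \eqref{eq:g} gives $\nu(\{b\})=\mu(\{b\})$. As $b\in S(\mu)$ was arbitrary, $\nu=\mu$.
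\end{proof}

\section{Isometric rigidity for $p=\infty$}

Here we recover the positions of the atoms first, and their weights afterwards.

\begin{lemma}\label{lem:supp}
If an isometry $\Phi$ of $\W_\infty(M)$ fixes all Dirac masses, then $S(\Phi(\mu))=S(\mu)$ for every finitely supported $\mu$.
\end{lemma}

\begin{proof}
We use induction on $k=|S(\mu)|$. The case $k=1$ is the hypothesis. Let $k\geq2$, $A=S(\mu)$ and $A'=S(\Phi(\mu))$. By Theorem \ref{thm:dirac}, $|A'|=k$.

The same theorem and the induction hypothesis show that $\Phi$ maps $\prob(C)$ onto itself whenever $1\leq|C|<k$. The $d_\infty$-distance from $\mu$ to $\prob(C)$ is $\max_{y\in A}\varrho(y,C)$. Therefore
\begin{equation}\label{eq:haus}
\max_{y\in A}\varrho(y,C)=\max_{y\in A'}\varrho(y,C)\qquad(1\leq|C|<k).
\end{equation}

Let $a\in A$, and let $b$ be a nearest point to $a$ in $A\setminus\{a\}$. Put $2r=\varrho(a,b)$, and let $m$ be a midpoint of $a,b$. By \eqref{eq:haus} with $C=A\setminus\{a\}$, there is a point $y\in A'$ with $\varrho(y,A\setminus\{a\})=2r$. By \eqref{eq:haus} with $C=(A\setminus\{a,b\})\cup\{m\}$, this point lies within distance $r$ of the latter set. Hence $\varrho(y,m)\leq r$. Since $\varrho(y,b)\geq2r$, the point $m$ is a midpoint of $b,y$, and (G1) gives $y=a$. Thus $A\subseteq A'$, and so $A=A'$.
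\end{proof}

On the real line the weights cannot be recovered. For an increasing homeomorphism $h$ of $[0,1]$, define $\Phi_h\colon\W_\infty(\R)\to\W_\infty(\R)$ by
\[
F_{\Phi_h(\mu)}=h\circ F_\mu.
\]
This bijection replaces $F_\mu^{-1}$ by $F_\mu^{-1}\circ h^{-1}$. Quantile functions are left-continuous, so the essential supremum in (W2) is a supremum, and $\Phi_h$ is an isometry. It fixes all Dirac masses, but it is the identity only if $h$ is. These maps are the counterparts, with the two axes exchanged, of the Kolmogorov--Smirnov isometries found by Dolinar and Moln\'ar \cite{DM}.

\begin{theorem}\label{thm:infty}
If the manifold $M$ is not isometric to $\R$, then $\W_\infty(M)$ is isometrically rigid. The isometries of $\W_\infty(\R)$ are exactly the maps $\psi_\#\circ\Phi_h$, where $\psi$ is an isometry of $\R$ and $h$ is an increasing homeomorphism of $[0,1]$.
\end{theorem}

\begin{proof}
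By Theorem \ref{thm:dirac} we may assume that the isometry $\Phi$ fixes all Dirac masses. Let $\mathcal C_k\subseteq M^k$ be the set of $k$-tuples of distinct points, and fix positive weights $w_1,\dots,w_k$ with sum $1$. By Lemma \ref{lem:supp},
\[
\Phi\Big(\sum_lw_l\delta_{x_l}\Big)=\sum_lw_l'(x)\delta_{x_l}\qquad(x\in\mathcal C_k)
\]
with positive weights $w'_l(x)$.

Suppose that $\varrho(x_l,y_l)\leq r$ for all $l$, with $r$ as in Lemma \ref{lem:product}. Then the images corresponding to $x$ and $y$ are within distance $r$ of each other, and the last assertion of that lemma gives $w'_l(y)=w'_l(x)$. So the weights $w'_l$ are constant on each component of $\mathcal C_k$.

Now suppose that, along a sequence in one component, the points $x_l$ with $l\in I$ tend to $a$, and the remaining points tend to $b\neq a$. Write $w_I=\sum_{l\in I}w_l$, and define $w'_I$ in the same way. The continuity of $\Phi$ gives
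\begin{equation}\label{eq:merge}
\Phi\big(w_I\delta_a+(1-w_I)\delta_b\big)=w'_I\delta_a+(1-w'_I)\delta_b.
\end{equation}

\medskip
\emph{Case (a) -- $M$ is not the real line.}
Then either $\dim M\geq2$, or $M$ is a circle. In both cases $\mathcal C_2$ is connected. Hence there is a function $h\colon(0,1)\to(0,1)$ such that
\begin{equation}\label{eq:h}
\Phi\big(t\delta_a+(1-t)\delta_b\big)=h(t)\delta_a+(1-h(t))\delta_b
\end{equation}
for all $a\neq b$.

For $k\geq2$ we can apply \eqref{eq:merge} with $I=\{l\}$ in every component of $\mathcal C_k$. Indeed, $\mathcal C_k$ is connected if $\dim M\geq2$. On a circle, the other points can be slid towards a common point of the complement of $x_l$ without changing their order. It follows that $w'_l=h(w_l)$ for all $l$.

So $\sum_lh(w_l)=1$ whenever $k\geq2$ and $\sum_lw_l=1$. The cases $k=2$ and $k=3$ give
\[
h(s)+h(t)=1-h(1-s-t)=h(s+t)\qquad(s,t>0,\ s+t<1),
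\]
and equal weights give $h(1/k)=1/k$. Thus $h$ is increasing and fixes all rationals in $(0,1)$, so $h(t)=t$ for all $t$. Therefore $\Phi$ fixes every finitely supported measure, and by (W1) it is the identity.

\medskip
\emph{Case (b) -- $M$ is the real line.}
The set $\{x_1<\dots<x_k\}$ is connected. In particular there is a function $h$ for which \eqref{eq:h} holds whenever $a<b$. Put $h(0)=0$ and $h(1)=1$. Applying \eqref{eq:merge} with $I=\{1,\dots,l\}$, we get
\[
w'_1+\dots+w'_l=h(w_1+\dots+w_l).
\]
This means that $F_{\Phi(\mu)}=h\circ F_\mu$ for all finitely supported $\mu$.

The weights $w'_l$ are positive, so $h$ is strictly increasing. Lemma \ref{lem:supp}, applied to $\Phi^{-1}$, shows that $h$ is onto. Hence $h$ is a homeomorphism of $[0,1]$, and $\Phi=\Phi_h$ by (W1).
\end{proof}

The only case not covered by Theorems \ref{thm:finite} and \ref{thm:infty} is that of a Riemannian manifold with $p=2$. Lenze's theorem \cite[Theorem A]{L} states that, for a complete connected Riemannian manifold $M$, the space $\W_2(M)$ is isometrically rigid if and only if $M$ has no Euclidean de Rham factor. This completes the classification.

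\begin{corollary}\label{cor:all}
Let $M$ be a complete connected reversible Finsler manifold and let $1\leq p\leq\infty$. Then $\W_p(M)$ fails to be isometrically rigid in exactly two cases:
\begin{itemize}
\item[(a)] $p=2$, and $M$ is a Riemannian manifold with a nontrivial Euclidean de Rham factor;
\item[(b)] $p=\infty$, and $M$ is isometric to $\R$.
\end{itemize}
\end{corollary}

\end{document}
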